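# A short proof of the convergence rates for low-dose tomography of random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun, Caponera and Panaretos proved uniform convergence rates for ridge estimators of the mean and covariance of a random field whose realizations are seen through a few noisy projections. We give a short, self-contained proof of their four rate theorems. It rests on one deterministic inequality and one variance computation, and it treats both moments and both error norms together. It holds at every sample size and does not use their eigenfunction hypothesis, group invariance, or Gaussian noise. It also shows that the covariance rate need not deteriorate when the noise variance grows linearly with the number of projections.

## 1. The theorem

We write $\|\cdot\|$ for vector and operator norms, $\|\cdot\|_2$ for the Hilbert–Schmidt norm, and $\preceq$ for the order on self-adjoint operators. A vector $f$ is identified with the operator $c\mapsto cf$ on $\mathbb R$, so $fg^*$ is a rank-one operator. Tensor products of operators act by $(A\otimes A')(f\otimes f')=Af\otimes A'f'$. The zeroth power of an operator is the identity.

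### Model

Let $Y_1,\dots,Y_n$, with $n\ge2$, be independent copies of a random element $Y$ of a separable real Hilbert space $H$. Put
$$\mu=\mathbb EY,\qquad \Gamma=\mathbb E[Y\otimes Y],\qquad \Sigma=\Gamma-\mu\otimes\mu .$$
Individual $i$ is imaged at $r_i$ tilts. Image $(i,j)$ consists of the numbers
$$Z_{ijk}=\langle Y_i,\varphi_{ijk}\rangle+\varepsilon_{ijk},\qquad 1\le k\le s_{ij}.$$
The counts $r_i$ and $s_{ij}$ are deterministic. We assume the following.

* The arrays $(\varphi_{ijk},\varepsilon_{ijk})_{k}$ of the different images are mutually independent, and independent of $(Y_1,\dots,Y_n)$. Dependence within an image is allowed.
* $\|\varphi_{ijk}\|\le B$ for some $B\ge1$, and $\mathbb E[\varphi_{ijk}\varphi_{ijk}^*]=K$ for all $i,j,k$. In particular $\operatorname{tr}K\le B^2$.
* $\mathbb E[\varepsilon_{ijk}\mid\varphi_{ijk}]=0$ and $\mathbb E[\varepsilon_{ijk}^2\mid\varphi_{ijk}]\le\sigma_i^2$.

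Let $t_1\ge t_2\ge\cdots$ be the positive eigenvalues of $K$, repeated according to multiplicity.

### Estimators

Let $m\in\{1,2\}$ be the order of the moment to be estimated, and assume $r_i\ge m$ for all $i$. Put
$$\theta=\mathbb E[Y^{\otimes m}],\qquad T=K^{\otimes m}.$$
Summarize each image by
$$b_{ij}=\frac1{s_{ij}}\sum_k Z_{ijk}\varphi_{ijk},\qquad K_{ij}=\frac1{s_{ij}}\sum_k\varphi_{ijk}\varphi_{ijk}^* .$$
For an array $A=(A_{ij})$ define
$$U_1(A)=\frac1n\sum_i\frac1{r_i}\sum_jA_{ij},\qquad U_2(A)=\frac1n\sum_i\frac1{r_i(r_i-1)}\sum_{j\ne j'}A_{ij}\otimes A_{ij'} .$$
The ridge estimator with penalty $\lambda>0$ is
$$\hat\theta=(\hat T+\lambda)^{-1}\hat b,\qquad\text{where}\quad \hat b=U_m\big((b_{ij})\big),\quad \hat T=U_m\big((K_{ij})\big)\succeq0 .$$

It minimizes $\langle f,\hat Tf\rangle-2\langle \hat b,f\rangle+\lambda\|f\|^2$. Up to an additive constant, this is $\lambda\|f\|^2$ plus a weighted sum of squared residuals:

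* for $m=1$, the residuals are $Z_{ijk}-\langle f,\varphi_{ijk}\rangle$, with weights $1/(nr_is_{ij})$;
* for $m=2$, they are $Z_{ijk}Z_{ij'k'}-\langle f,\varphi_{ijk}\otimes\varphi_{ij'k'}\rangle$ for $j\ne j'$, with weights $1/(nr_i(r_i-1)s_{ij}s_{ij'})$.

We call these two estimators $\hat\mu$ and $\hat\Gamma$. The covariance estimator is $\hat\Sigma=\hat\Gamma-\hat\mu\otimes\hat\mu$, with the same $\lambda$ in both terms.

### Statement

Fix $\beta,\kappa\in[0,\frac12]$ and $M\ge1$. The moment and source conditions are
$$\mathbb E\|Y\|^{2m}\le M,\qquad \langle\theta,f\rangle^2\le M\|T^\kappa f\|^2\quad\text{for all }f\in H^{\otimes m}.\tag{S$_m$}$$
By Cauchy–Schwarz, the second condition holds whenever $\theta=T^\kappa g$ with $\|g\|^2\le M$, which is the form used in [1]. The effective sample size $N_m$ is defined by
$$\frac1{N_m}=\frac1{n^2}\sum_i\frac{(1+\sigma_i^2)^m}{r_i}.$$

Constants in $\lesssim$ depend only on $B$, $M$ and the constants in the hypotheses. They do not depend on $n$, $r_i$, $s_{ij}$, $\sigma_i$, or the law of $Y$. We write $\xi=O_P(a)$ if for each $\delta>0$ there is such a constant $C_\delta$ with $\mathbb P(\xi>C_\delta a)\le\delta$. By Markov's inequality, $\mathbb E|\xi|\lesssim a$ implies $\xi=O_P(a)$. By the union bound, such estimates may be added and multiplied.

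> **Theorem 1.** Assume $(\mathrm S_m)$, and $t_l\lesssim l^{-1/\gamma}$ for some $\gamma\in(0,1)$. Let
> $$\lambda\asymp\left(\frac{(\log n)^{m-1}}{N_m}\right)^{1/(1+\gamma+2\kappa)}.\tag{1}$$
> Then
> $$\|T^\beta(\hat\theta-\theta)\|^2=O_P\big(\lambda^{2\beta+2\kappa}+n^{-1}\big).$$
> For $m=2$, the same bound holds for $\|T^\beta(\hat\Sigma-\Sigma)\|^2$.

### Theorem 1 contains the main theorems of [1]

In [1], $H$ is a reproducing kernel Hilbert space with a continuous kernel on a compact domain. The forward map $\mathcal P$ is the X-ray transform or a more general "sinogram operator". One observes $\mathcal PY_i(R_{ij},X_{ijk})$ plus Gaussian noise whose variance depends on $r_i$. The rotations $R_{ij}$ are Haar distributed. The locations $X_{ijk}$ have density $w/\omega$, for a weight $w$ of total mass $\omega$. The fields, rotations, locations and errors are independent.

The functionals $f\mapsto\mathcal Pf(R,x)$ are uniformly bounded on $H$. For the X-ray transform this follows from $\sup|f|\lesssim\|f\|$. In the general setting of [1] it follows from the uniform boundedness principle: each functional is assumed bounded, $\mathcal Pf(I,\cdot)$ is continuous on a compact set, and rotations act unitarily on $H$.

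Let $\varphi_{ijk}$ represent the functional $f\mapsto\sqrt\omega\,\mathcal Pf(R_{ij},X_{ijk})$, and multiply the data by $\sqrt\omega$. Our model assumptions then hold, and our estimators are those of [1]. The remaining notation translates as follows.

* We have $\|K^{1/2}f\|^2=\mathbb E\langle f,\varphi_{ijk}\rangle^2=\|\mathcal Pf\|^2_{L^2(w)}$. Likewise $\|(K\otimes K)^{1/2}G\|$ is the weighted $L^2$ norm of $(\mathcal P\otimes\mathcal P)G$.
* Viewing $\mathcal P$ as a map $H\to L^2(w)$, we have $K=\mathcal P^*\mathcal P$. In [1] the positive eigenvalues of $\mathcal P\mathcal P^*$, hence of $K$, are $\asymp u^{-2p}$ with multiplicities $\asymp u^q$ for $u=1,2,\dots$, where $2p>q+1$. An eigenvalue in block $u$ has index $l\lesssim u^{q+1}$. So we may take $\gamma=(q+1)/(2p)$.
* The effective sample size in [1] is $n\min(\bar r,\bar r^{\sigma^{2m}})$. Here $\bar r$ and $\bar r^{\sigma^{2m}}$ are the harmonic means of $r_i$ and of $r_i(\sigma/\sigma_i)^{2m}$, for a fixed reference level $\sigma$. This quantity is $\asymp N_m$.

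The four theorems are therefore the following cases, with the same penalties and rates.

| Result of [1] | Target and norm | $m$ | $\beta$ | $\kappa$ |
|---|---|---|---|---|
| Theorem 7.2 | $\mu$, sinogram $L^2$ norm | 1 | $1/2$ | $0$ |
| Theorem 7.3 | $\mu$, norm of $H$ | 1 | $0$ | $[0,1/2]$ |
| Theorem 7.6 | $\Gamma$ and $\Sigma$, sinogram $L^2$ norm | 2 | $1/2$ | $0$ |
| Theorem 7.7 | $\Gamma$ and $\Sigma$, norm of $H\otimes H$ | 2 | $0$ | $[0,1/2]$ |

Our uniform $O_P$ bound implies their conclusion, which has the form
$$\lim_{C\to\infty}\limsup_{n\to\infty}\ \sup_{\text{laws of }Y}\mathbb P(\text{squared error}>C\cdot\text{rate})=0.$$

## 2. Previous work and what is new

The only earlier proof of these four theorems that I know is the original one [1, Supplement C]. It follows the linearization method used for direct observations by Cai and Yuan [2] and by Caponera, Fageot, Simeoni and Panaretos [4]; see also [3] for the mean.

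That proof introduces two auxiliary estimators, computes variances coefficient by coefficient in an eigenbasis, and absorbs a remainder in an auxiliary fractional norm. The absorption uses an extra hypothesis, called (A), which bounds the eigenfunctions pointwise. The argument is then repeated for the covariance, with sums over eight spectral indices. It also uses Douglas's factorization lemma and a cited estimate for double series.

For direct observations at independent locations, there are recent refinements by Gupta and Sriperumbudur [5], for spectral regularization, and by Yan and Yao [6], for sieve estimators. They work under different hypotheses and do not treat the tomographic model. For regression with independent observations, the corresponding rates are classical [7, 8], and there are streamlined proofs in [9, 10, 11]. Those results do not apply directly here, because pixels share a rotation, images share a field, and the products used for $\Gamma$ share factors.

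The new proof makes three simplifications.

1. **We centre at the unobserved sample moment** $\bar\theta=n^{-1}\sum_iY_i^{\otimes m}$. Given the fields, all images are independent. The difference $\bar\theta-\theta$ is $O_P(n^{-1/2})$ in the strongest norm, which accounts for the term $n^{-1}$.
2. **Positivity of $\hat T$ replaces linearization.** Lemma 3 needs the normalized fluctuation of $\hat T$ only to be bounded in probability, rather than small. This removes (A), the auxiliary estimators and the auxiliary norm.
3. **One variance computation serves throughout.** Lemma 4 handles $\hat b$ and $\hat T$, for both values of $m$, without expanding them in eigenfunctions.

The ingredients have antecedents. Lemma 3 is a vector form of the second-order resolvent estimate of Lin, Guo and Zhou [9] and Guo, Lin and Zhou [10], who used it to remove eigenfunction assumptions in ordinary regression. Lemma 4 uses Hoeffding's decomposition [12]. Separating its linear and quadratic terms is familiar in covariance estimation [13]; see also the refined rates in [5]. We prove everything we use.

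The argument gives a finer bound, with no assumption on eigenvalue decay. For $a=1,2$, put
$$\rho_a=\frac1{n^2}\sum_i\Big(\frac{1+\sigma_i^2}{r_i}\Big)^a,\qquad d_a(\lambda)=\operatorname{tr}\big[K^{\otimes a}(K^{\otimes a}+\lambda)^{-1}\big],$$
and let
$$v_1=\rho_1d_1(\lambda),\qquad v_2=\rho_1d_1(\lambda)+\rho_2d_2(\lambda).$$

> **Theorem 2.** Assume $(\mathrm S_m)$ and $v_m\lesssim\lambda\le1$. Then
> $$\|T^\beta(\hat\theta-\theta)\|^2=O_P\big(\lambda^{2\beta+2\kappa}+\lambda^{2\beta-1}v_m+n^{-1}\big).\tag{2}$$
> For $m=2$, the same bound holds for $\|T^\beta(\hat\Sigma-\Sigma)\|^2$.

Section 3 contains the whole proof of both theorems. Section 4 gives two further consequences.

## 3. The proof

Put
$$W=(T+\lambda)^{-1/2},\qquad \Delta=\|W(\hat T-T)\|,\qquad \bar\theta=\frac1n\sum_iY_i^{\otimes m}.$$
By the spectral theorem,
$$\|T^\alpha W\|\le\lambda^{\alpha-1/2}\qquad(0\le\alpha\le\tfrac12).\tag{3}$$

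### 3.1 A deterministic inequality

**Lemma 3.** For every $h\in H^{\otimes m}$,
$$\|W^{-1}h\|\le(2+\Delta^2/\lambda)\,\|W(\hat T+\lambda)h\|.$$

*Proof.* Let $x=\|W^{-1}h\|$ and $u=\|W(\hat T+\lambda)h\|$. Since $\hat T\succeq0$,
$$\lambda\|h\|^2\le\langle h,(\hat T+\lambda)h\rangle\le xu .$$
Hence
$$x=\|W(T+\lambda)h\|\le u+\Delta\|h\|\le u+\sqrt{x\cdot\frac{u\Delta^2}{\lambda}}\le u+\frac x2+\frac{u\Delta^2}{2\lambda}.\qquad\square$$

### 3.2 A variance computation

**Lemma 4.** Let $Q$ be either $\hat b-T\bar\theta$ or $\hat T-T$, and let $F$ be a bounded real function of $T$. If $\mathbb E\|Y\|^{2m}\le M$, then
$$\mathbb E\|FQ\|_2^2\lesssim\begin{cases}\rho_1\operatorname{tr}(F^2T),&m=1,\\[2pt] \rho_1\operatorname{tr}\big(F^2(K\otimes K^2)\big)+\rho_2\operatorname{tr}(F^2T),&m=2.\end{cases}\tag{4}$$
In particular, $\mathbb E\|WQ\|_2^2\lesssim v_m$.

*Proof.* Let $\mathbb E'$ denote expectation given $Y_1,\dots,Y_n$. Both $b_{ij}$ and $K_{ij}$ have the form
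$$A_{ij}=\frac1{s_{ij}}\sum_k\varphi_{ijk}\psi_{ijk}^*,$$
with $\psi=Z$ and $\psi=\varphi$ respectively. The conditional mean $\bar A_i=\mathbb E'A_{ij}$ is $KY_i$ in the first case and $K$ in the second. So in both cases
$$Q=U_m(A)-\frac1n\sum_i\bar A_i^{\otimes m}.$$
Given the fields, the deviations $D_{ij}=A_{ij}-\bar A_i$ are independent and centred.

Put $y_i=1+\|Y_i\|^2$ and $c_i=B^2y_i(1+\sigma_i^2)$. In both cases $\mathbb E'[\|\psi_{ijk}\|^2\mid\varphi_{ijk}]\le c_i$. By Jensen's inequality, for $f\in H$,
$$\mathbb E'\|D_{ij}^*f\|^2\le\mathbb E'\|A_{ij}^*f\|^2\le\frac1{s_{ij}}\sum_k\mathbb E'\big[\langle\varphi_{ijk},f\rangle^2\|\psi_{ijk}\|^2\big]\le c_i\langle f,Kf\rangle .$$
This estimate and the formulas for $\bar A_i$ give
$$\mathbb E'[D_{ij}D_{ij}^*]\preceq c_iK,\qquad \bar A_i\bar A_i^*\preceq y_iK^2.\tag{5}$$

For $m=1$, $Q=\sum_{i,j}D_{ij}/(nr_i)$ is a sum of conditionally independent centred terms. Since $\|FD\|_2^2=\operatorname{tr}(F^2DD^*)$,
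$$\mathbb E'\|FQ\|_2^2\le\frac1{n^2}\sum_i\frac{c_i}{r_i}\operatorname{tr}(F^2K).$$

For $m=2$, substituting $A_{ij}=\bar A_i+D_{ij}$ gives
$$Q=\sum_i\sum_j\frac{D_{ij}\otimes\bar A_i+\bar A_i\otimes D_{ij}}{nr_i}+\sum_i\sum_{j<j'}\frac{D_{ij}\otimes D_{ij'}+D_{ij'}\otimes D_{ij}}{nr_i(r_i-1)} .$$
For any two of these fractions, some $D_{ij}$ occurs in only one of them, and it occurs linearly. The fractions are therefore orthogonal in conditional $L^2$, also after applying $F$. By (5) and independence,
$$\mathbb E'\|F(D_{ij}\otimes\bar A_i)\|_2^2\le c_iy_i\operatorname{tr}\big(F^2(K\otimes K^2)\big),\qquad \mathbb E'\|F(D_{ij}\otimes D_{ij'})\|_2^2\le c_i^2\operatorname{tr}(F^2T).$$
The same bounds hold with the two tensor factors exchanged, because $F$ commutes with that exchange. Summing,
$$\mathbb E'\|FQ\|_2^2\le\frac4{n^2}\sum_i\Big[\frac{c_iy_i}{r_i}\operatorname{tr}\big(F^2(K\otimes K^2)\big)+\frac{c_i^2}{r_i^2}\operatorname{tr}(F^2T)\Big].$$
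Taking expectations and using $\mathbb Ey_i^m\lesssim1$ proves (4).

Finally, $\operatorname{tr}(W^2T)=d_m(\lambda)$. For $m=2$, the bounds $t_l\le B^2$ and $\sum_lt_l\le B^2$ give
$$\operatorname{tr}\big(W^2(K\otimes K^2)\big)=\sum_lt_l\sum_{l'}\frac{t_lt_{l'}}{t_lt_{l'}+\lambda}\le B^4d_1(\lambda).\qquad\square$$

### 3.3 Proof of Theorem 2

Let $h=\hat\theta-\bar\theta$. The definition of $\hat\theta$ gives
$$(\hat T+\lambda)h=(\hat b-T\bar\theta)-(\hat T-T)\bar\theta-\lambda(\bar\theta-\theta)-\lambda\theta .$$
By $(\mathrm S_m)$ and (3),
$$\|W\theta\|=\sup_{\|f\|\le1}\langle\theta,Wf\rangle\le\sqrt M\,\lambda^{\kappa-1/2}.$$
Consequently
$$\|W(\hat T+\lambda)h\|\le\|W(\hat b-T\bar\theta)\|+\Delta\|\bar\theta\|+\sqrt\lambda\,\|\bar\theta-\theta\|+\sqrt M\,\lambda^{\kappa+1/2}.$$

By Lemma 4, both $\|W(\hat b-T\bar\theta)\|^2$ and $\Delta^2$ are $O_P(v_m)$. In particular $\Delta^2/\lambda=O_P(1)$. Also $\mathbb E\|\bar\theta\|^2\le M$ and $\mathbb E\|\bar\theta-\theta\|^2\le M/n$. Now (3) and Lemma 3 give
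$$\|T^\beta h\|^2\le\lambda^{2\beta-1}\|W^{-1}h\|^2=\lambda^{2\beta-1}\,O_P\big(v_m+\lambda/n+\lambda^{1+2\kappa}\big).$$
Since $\lambda\le1$ and $\|T^\beta(\bar\theta-\theta)\|^2=O_P(1/n)$, this proves (2).

For the statement about $\hat\Sigma$, note that $(\mathrm S_2)$ implies $(\mathrm S_1)$. Indeed $\mathbb E\|Y\|^2\le\sqrt M$, and
$$\langle\mu,f\rangle^2\le\mathbb E\langle Y,f\rangle^2=\langle\Gamma,f\otimes f\rangle\le\sqrt M\,\|K^\kappa f\|^2 .$$
Since $v_1\le v_2$, what we have just proved shows that $\|K^\beta(\hat\mu-\mu)\|^2$ obeys the bound in (2) for $m=2$. In particular $\|K^\beta\hat\mu\|=O_P(1)$. The claim follows from
$$\|T^\beta(\hat\Sigma-\Sigma)\|\le\|T^\beta(\hat\Gamma-\Gamma)\|+\big(\|K^\beta\hat\mu\|+\|K^\beta\mu\|\big)\,\|K^\beta(\hat\mu-\mu)\|.\tag{6}$$
This completes the proof. $\square$

### 3.4 Proof of Theorem 1

Let $r_*=\min_ir_i$. Directly from the definitions,
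$$\rho_1=\frac1{N_1}\le\frac1{N_2},\qquad \rho_2\le\frac1{r_*N_2},\qquad N_2\le n^2r_*.\tag{7}$$
For every $z>0$ we have $d_1(z)\le B^2/z$, and
$$d_1(z)\le\sum_l\min(1,t_l/z)\lesssim\int_0^\infty\min(1,x^{-1/\gamma}/z)\,dx\lesssim z^{-\gamma}.\tag{8}$$

Suppose first that $\lambda\le1$. The two bounds on $d_1$ give
$$d_2(\lambda)=\sum_ld_1(\lambda/t_l)\lesssim\sum_{l\le\lambda^{-\gamma}}\frac{\lambda^{-\gamma}}l+\sum_{l>\lambda^{-\gamma}}\frac{l^{-1/\gamma}}\lambda\lesssim\lambda^{-\gamma}\log(e/\lambda).\tag{9}$$
For $m=2$, (1) and (7) give $1/\lambda\lesssim n^2r_*$, so $\log(e/\lambda)\lesssim r_*\log n$. Thus, for both values of $m$, (7)–(9) yield
$$v_m\lesssim\lambda^{-\gamma}\,\frac{(\log n)^{m-1}}{N_m}\asymp\lambda^{1+2\kappa}\le\lambda .$$
Theorem 2 now gives the result.

There remains the degenerate case $\lambda>1$, in which the asserted rate is at least $1$. Here we use $\|\hat\theta\|\le\|\hat b\|/\lambda$. By (4) with $F=I$, (7) and (1),
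$$\mathbb E\|\hat\theta\|^2\lesssim\lambda^{-2}(1+1/N_m)\lesssim\lambda^{2\kappa}.$$
When $m=2$, Cauchy–Schwarz gives $\rho_1^2\le\rho_2\le1/N_2\lesssim\lambda^3$, so likewise $\mathbb E\|\hat\mu\|^2\lesssim\lambda^{-2}(1+\rho_1)\lesssim1$. As $\theta$, $\Sigma$ and $T^\beta$ are bounded in norm, both assertions follow. $\square$

## 4. Two further consequences

Nothing in this section is needed for Theorems 1 and 2.

### 4.1 Covariance estimation under a fixed radiation dose

A fixed dose shared among $r$ tilts corresponds to a noise variance proportional to $r$. If all $r_i=r$, then $N_2\asymp n/r$, and the covariance bound of Theorem 1 worsens as tilts are added. From this dependence on $N_2$, [1] concludes that covariance estimation degrades once the noise variance grows faster than $\sqrt r$. Theorem 2 shows that, for growth up to linear, a different penalty avoids the degradation.

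**Corollary 5.** Let $m=2$. Assume $(\mathrm S_2)$, $t_l\lesssim l^{-1/\gamma}$ with $\gamma\in(0,1)$, and $\sigma_i^2\lesssim r_i$. Take $\lambda=(n^{-1}\log n)^{1/(1+\gamma+2\kappa)}$. Then, for arbitrary tilt numbers $r_i\ge2$,
$$\|T^\beta(\hat\Sigma-\Sigma)\|^2=O_P\Big(\big(n^{-1}\log n\big)^{(2\beta+2\kappa)/(1+\gamma+2\kappa)}\Big).$$

*Proof.* Here $\rho_1,\rho_2\lesssim1/n$. By (8) and (9), $v_2\lesssim\lambda^{-\gamma}n^{-1}\log n=\lambda^{1+2\kappa}$. Apply Theorem 2. The term $n^{-1}$ is absorbed because the displayed exponent is less than $1$. $\square$

This is the rate that Theorem 1 gives for two tilts per individual and bounded noise variance.

### 4.2 The trace-norm statements in the supplement of [1]

The authors of [1] deduce their four theorems from auxiliary results (their Theorems C.5 and C.6 and Corollary C.7), which assume (A) and allow other penalties. For completeness, we recover these from Lemma 4. The absorption step below is theirs.

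In this subsection $K\neq0$ is fixed, and constants may depend on it. The symbols $O_P$ and $o_P$ refer to $n\to\infty$, uniformly over laws satisfying $(\mathrm S_m)$.

Let $\Pi_t$ be the projection onto the eigenspace of $K$ with eigenvalue $t$. In our notation, hypothesis (A) says that
$$\|\Pi_t\varphi_{ijk}\|^2\lesssim t\operatorname{rank}\Pi_t\qquad\text{for all }t>0.$$
Put $a_\alpha=N_m^{-1}\operatorname{tr}\big[(T+\lambda)^{-2}T^{2\alpha+1}\big]$.

**Proposition 6.** Assume $(\mathrm S_m)$, (A), and $\operatorname{tr}K^{1-2\zeta}<\infty$ for some $\zeta\in(0,\frac12]$. If $\lambda$, $a_\zeta$ and $a_\beta$ tend to zero, then
$$\|T^\beta(\hat\theta-\theta)\|^2=O_P\big(\lambda^{2\beta+2\kappa}+a_\beta+n^{-1}\big).$$
For $m=2$, the same bound holds for $\|T^\beta(\hat\Sigma-\Sigma)\|^2$.

*Proof.* By (4) and (7), both choices of $Q$ in Lemma 4 satisfy
$$\mathbb E\|FQ\|_2^2\lesssim\operatorname{tr}(F^2T)/N_m.\tag{10}$$

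We need this for a third choice of $Q$. Almost surely $\varphi_{ijk}\perp\ker K$. By (A), the vectors $\psi_{ijk}=\sum_{t>0}t^{-\zeta}\Pi_t\varphi_{ijk}$ satisfy $\|\psi_{ijk}\|^2\lesssim\operatorname{tr}K^{1-2\zeta}$ and $K^\zeta\psi_{ijk}=\varphi_{ijk}$. Use them in the proof of Lemma 4. Now $\bar A_i=K^{1-\zeta}$, so (5) holds up to constants, with $K$ in place of $K^2$. This proves (10) for the resulting operator $Q_\zeta$, which satisfies $Q_\zeta T^\zeta=\hat T-T$.

Let $\theta_\lambda=(T+\lambda)^{-1}T\bar\theta$. Then
$$(T+\lambda)(\hat\theta-\theta_\lambda)=(\hat b-T\bar\theta)-Q_\zeta T^\zeta\hat\theta .$$
Applying (10) with $F=T^\alpha(T+\lambda)^{-1}$ gives
$$\|T^\alpha(\hat\theta-\theta_\lambda)\|\le O_P(\sqrt{a_\alpha})\,\big(1+\|T^\zeta\hat\theta\|\big).$$
Take $\alpha=\zeta$. Since $a_\zeta\to0$ and $\|\theta_\lambda\|\le\|\bar\theta\|$, we get $\|T^\zeta\hat\theta\|\le O_P(1)+o_P(1)\|T^\zeta\hat\theta\|$. Hence $\|T^\zeta\hat\theta\|=O_P(1)$. Taking $\alpha=\beta$ now gives $\|T^\beta(\hat\theta-\theta_\lambda)\|^2=O_P(a_\beta)$.

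By $(\mathrm S_m)$ and $\beta+\kappa\le1$,
$$\|T^\beta(\theta_\lambda-\theta)\|\lesssim\|\bar\theta-\theta\|+\lambda\|T^{\beta+\kappa}(T+\lambda)^{-1}\|=O_P\big(n^{-1/2}+\lambda^{\beta+\kappa}\big).$$
This proves the first assertion.

For the second, keep only the eigenvalues $t_1t_l$ in the trace defining $a_\alpha$ for $m=2$. Since $N_1\ge N_2$, this shows that $a_\alpha$ for $m=1$ is at most a constant times $a_\alpha$ for $m=2$. The first assertion therefore applies to $\hat\mu$ as well, and (6) finishes the proof. $\square$
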